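# Memory-Optimal Sampling from Discrete Probability Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sampler that is called many times can save fair bits by carrying unused randomness from one call to the next. This paper determines how much memory that takes. Let $N(\varepsilon,\delta)$ be the least number of states of a sampler that reads at most $\varepsilon$ bits per sample beyond the entropy of its target, and whose output probabilities have relative error at most $\delta$.

We first prove that, for every family of targets, exact sampling is equivalent up to logarithmic factors to a rounding problem. The problem is to find a floating-point system with few mantissas in which the running product of the output probabilities loses at most $\varepsilon$ bits per step.

We then find the complete trade-off for almost every finite family. For a single distribution on $n$ outcomes,
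$$N(\varepsilon,\delta)=(\varepsilon+\delta)^{-(n+1)/(n+3)}$$
up to polylogarithmic factors. For exact sampling, the previous lower bound was $\varepsilon^{-1/(n+1)+o(1)}$, and the previous upper bound for rational targets was $\varepsilon^{-2-o(1)}$. For a fair $Z$-sided die, we identify the optimum with the least denominator of a fraction in $[\log_2 Z,\ \log_2 Z+\varepsilon]$, again up to logarithmic factors.

## 1 Introduction

Simulation, cryptography and probabilistic hardware all turn streams of fair bits into streams of discrete random variables [Devroye 1986]. When random bits are costly and storage is scarce, a sampler is judged by three quantities:

1. its *entropy loss* $\varepsilon$, the number of bits read per sample in excess of the Shannon entropy (Definition 2.2);
2. its *error* $\delta$, the relative error of its output probabilities (Definition 2.3);
3. its *memory* $N$, the number of states it can carry between calls (Definition 2.1).

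Saad, Freer, Rinard and Mansinghka [2020a] asked for the most accurate and entropy-efficient sampler under a resource bound. They solved this problem for entropy-optimal samplers of bounded precision that start afresh at each call. Such a sampler may still lose almost two bits per sample, and only memory can remove that loss. We determine which triples $(\varepsilon,\delta,N)$ are achievable once memory is allowed.

### 1.1 Existing Methods and Lower Bounds

Knuth and Yao [1976] showed that the optimal tree for one sample can be refined to produce further samples, with a total loss below two bits. The interval algorithm of Han and Hoshi [1997] has a similar guarantee. Both methods need unbounded memory. The finite-memory interval algorithm of Uyematsu and Li [2003] is not exact.

Kozen and Soloviev [2022] obtain exact samples with loss $\varepsilon$ from $O(1/\varepsilon)$ bits of memory. Draper and Saad [2026a] reduce this to $(2+o(1))\log(Z/\varepsilon)$ bits for rational targets with denominator at most $Z$. Draper, Harris and Saad [2026] treat real probabilities.

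The closest work is that of Draper and Saad [2026b], who proved the first lower bounds. They assign an information content to every state and study the loss around short cycles of the state graph. For almost every distribution on $n$ outcomes they obtain $(1/(n+1)-o(1))\log(1/\varepsilon)$ bits of memory. For $\mathrm{Bernoulli}(1/3)$ they obtain $(1/5.116201-o(1))\log(1/\varepsilon)$ bits. These bounds are polynomially far, in the number of states, from the known constructions.

### 1.2 Memory-Optimal Sampling

Our approach has two steps. The first replaces samplers by *number systems*, which are floating-point formats with an arbitrary finite set of mantissas. Multiply the probabilities of the successive outputs, rounding down after each multiplication. The bits lost to rounding match, up to logarithmic factors, the bits lost by the best sampler with about as many states as there are mantissas.

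The second step finds the best number system. Over $t$ calls, the vector of outcome counts moves a distance of order $t$ in one direction and of order $\sqrt t$ in the other $n-1$. It therefore stays in a box with about $N=t^{(n+1)/2}$ integer points. We give each point its own mantissa, so that rounding is needed only once in about $t$ calls and costs about $1/N$ each time. The loss is about $1/(Nt)=N^{-(n+3)/(n+1)}$. The same box shows that no sampler does better.

Three ideas come from earlier work. The information content of a state is due to Draper and Saad [2026b], who also explain why its fractional part matters. Keeping the level of a leaf as reusable randomness goes back to Knuth and Yao [1976] and Devroye and Gravel [2020]. Khodak [1972] and Bugeaud, Drmota and Szpankowski [2008] used Diophantine approximation to find words whose probabilities are close to powers of two.

### 1.3 Contributions

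**An equivalence for every family of targets.** Theorem 3.4 reduces the memory of exact sampling to the size of a number system, with reductions in both directions. The family may be finite or infinite, rational or not.

**The trade-off between memory, entropy and accuracy.** Suppose that the requests come from $m$ distributions with $n_1,\dots,n_m$ outcomes, and put $D=\sum_r(n_r+1)/2$. Theorem 4.3 shows that, for almost every such family,
$$N(\varepsilon,\delta)=(\varepsilon+\delta)^{-D/(D+1)}$$
up to polylogarithmic factors. In particular, tolerating a relative error $\delta$ saves essentially the same memory as tolerating a loss of $\delta$ bits.

**Results for rational targets.** The same law holds for rational roundings of these families, down to the rounding error. It continues to hold when every node of the sampler is counted. For dice, we solve the rounding problem exactly.

*Table 1. Memory for exact sampling, in units of $\log(1/\varepsilon)$ bits. Here $\mu$ is the irrationality exponent of $\log 3$, and logarithms have base two.*

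| Target | Draper and Saad [2026b] | This paper |
|---|---|---|
| Almost every Bernoulli distribution | $\ge 1/3$ | $=3/5$ |
| Almost every distribution on $n$ outcomes | $\ge 1/(n+1)$ | $=(n+1)/(n+3)$ |
| Almost every list of $m$ Bernoulli distributions | $\ge 1/3$ | $=3m/(3m+2)$ |
| $\mathrm{Bernoulli}(1/3)$ | $\ge 1/5.116201$ | between $1/\mu$ and $1-1/\mu$ |

Section 2 defines the model. Section 3 relates samplers to number systems, and Section 4 optimizes the number system. Section 5 constructs the samplers. Section 6 treats rational targets. The number-theoretic proofs are in Appendix A.

## 2 Computational Model of Sampling with Memory

### 2.1 The Random Bit Model with Persistent State

Fix a family $\mathcal P$ of distributions. Each has at most $n$ outcomes, all of positive probability. We use the model of Draper and Saad [2026b], extended to allow sampling error.

- **A1.** The source emits independent fair bits.
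- **A2.** At call $u$, the sampler receives a request $P_u\in\mathcal P$ and returns one outcome $X_u$.
- **A3.** Only a state from a finite set is carried from one call to the next.

When $\mathcal P$ has one member, the task is to produce an i.i.d. sequence.

**Definition 2.1 (Sampler).** An $N$-state sampler has a set $S$ of $N$ states and a start state $s_0$. For every $s\in S$ and $\mathbf p\in\mathcal P$ it has a full binary tree, possibly infinite, in which a fair random walk from the root reaches a leaf with probability one. Each leaf is labeled by an outcome $i$ of $\mathbf p$ and a state $s'$. On request $\mathbf p$ in state $s$, the sampler walks down this tree, returns $i$ and stores $s'$.

Write $R_T$ for the number of bits read in the first $T$ calls.

**Definition 2.2 (Entropy loss).** The loss of a sampler is
$$\sup_{P_1,P_2,\dots}\ \limsup_{T\to\infty}\frac1T\Big(\mathbb E R_T-\sum_{u\le T}H(P_u)\Big).$$

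**Definition 2.3 (Accuracy).** Let $0\le\delta<1$. A sampler is *$\delta$-accurate* if
$$\big|\Pr[X_u=i\mid X_1,\dots,X_{u-1}]-P_u(i)\big|\le\delta P_u(i)$$
for all request sequences, all $u$ and $i$, and all histories of positive probability. It is *exact* if it is $0$-accurate.

**Problem 2.4.** Given $\varepsilon,\delta\ge0$, find the least number $N_{\mathcal P}(\varepsilon,\delta)$ of states of a $\delta$-accurate sampler with loss at most $\varepsilon$.

### 2.2 Preliminaries

All logarithms have base two, and $\|x\|$ is the distance from a real number $x$ to the nearest integer. The letters $c$ and $C$ denote positive constants that may depend on $\mathcal P$ and may change from line to line.

**Theorem 2.5 (Knuth and Yao [1976]).** *Every distribution on $M$ outcomes is sampled exactly by a tree of expected depth less than $\log M+2$.*

In a binary forest, give each root a *size* that is a power of two, and give each child half the size of its parent. The next lemma is a standard form of Kraft's inequality [Chaitin 1975].

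**Lemma 2.6 (Packing).** *Take finitely many roots of distinct sizes and finitely many pieces. Suppose that all sizes are powers of two no smaller than $2^{-K}$, and that the total size of the pieces is at most that of the roots. Then the roots can be grown into full binary trees in which every piece has its own leaf of the same size, and no node is smaller than $2^{-K}$.*

*Proof.* Maintain a set of free nodes of distinct sizes, whose total size is at least that of the unplaced pieces. Distinct powers of two below $a$ sum to less than $a$. So a piece of size $a$ finds a free node of size at least $a$. Take the smallest such node and split it repeatedly, freeing one child each time, until a node of size $a$ is reached. By minimality, none of the newly freed sizes was already present. ∎

## 3 Characterizing Samplers with Limited Memory

**Definition 3.1 (Number system).** A number system is a set $F\subset(0,\infty)$ such that $1\in F$, $2F=F$, and $F\cap[1,2)$ is finite. The elements of $F\cap[1,2)$ are its *mantissas*, and their number is its *size*. Write $\lfloor y\rfloor_F$ for the largest element of $F$ that does not exceed $y$.

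**Definition 3.2 (Rounding loss).** Given positive multipliers $\pi_1,\pi_2,\dots$, put
$$y_0=1,\qquad y_u=\lfloor y_{u-1}\pi_u\rfloor_F,\qquad L_T=\log\frac{\pi_1\cdots\pi_T}{y_T}.$$
Each increment $L_u-L_{u-1}$ lies in $[0,1)$. The *loss* of $F$ is
$$\lambda(F)=\sup_{P_1,P_2,\dots}\ \limsup_{T\to\infty}\frac{\mathbb E L_T}{T},$$
where $\pi_u=P_u(X_u)$ and the $X_u\sim P_u$ are independent. Let $\Phi_{\mathcal P}(\varepsilon)$ be the least size of a number system with loss at most $\varepsilon$.

Rounding down as little as possible at each step is optimal, even against rules that see the future.

**Lemma 3.3.** *If $z_0=1$, $z_u\in F$ and $z_u\le z_{u-1}\pi_u$ for all $u\ge1$, then $z_u\le y_u$ for all $u$.*

*Proof.* By induction, $z_u\le\lfloor z_{u-1}\pi_u\rfloor_F\le\lfloor y_{u-1}\pi_u\rfloor_F=y_u$. ∎

**Theorem 3.4 (Equivalence).** *For every family $\mathcal P$ and every $0<\varepsilon<1$, with $K=\lceil2\log(18n/\varepsilon)\rceil$,*
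$$\Phi_{\mathcal P}(\varepsilon)\ \le\ N_{\mathcal P}(\varepsilon,0)\ \le\ (K+2)\,\Phi_{\mathcal P}\!\Big(\frac{\varepsilon}{18K}\Big).$$

The second inequality is proved in Section 5. The first is the case $\delta=0$ of the next proposition.

**Proposition 3.5.** *For every $\delta$-accurate $N$-state sampler there is a number system of size at most $N$ with the following property. For any request sequence, take the multipliers $\pi_u=(1+\delta)P_u(X_u)$, where $X_u$ are the outputs of the sampler. Then*
$$\mathbb E L_T\le\mathbb E R_T-\sum_{u\le T}H(P_u)+(2+\log n)\,\delta T.\tag{1}$$

*Proof.* Discard unreachable states. A *run* is a finite sequence of requests together with the bits read in answering them. A run that reads $R$ bits has probability $2^{-R}$. This is at most the probability of its output word, which is at most $\prod_u\pi_u$ by Definition 2.3. Hence
$$Y(s):=\inf\Big\{2^R\prod_u\pi_u\ :\ \text{runs from } s_0 \text{ to } s\Big\}\ \ge\ 1 .$$
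The empty run gives $Y(s_0)=1$. For $\delta=0$, the function $\log Y$ is a state information content in the sense of Draper and Saad [2026b].

Consider a leaf at depth $\ell$ in the tree for $(s,\mathbf p)$, with label $(i,s')$. Appending it to the runs that end at $s$ gives
$$Y(s')\le2^\ell(1+\delta)p_i\,Y(s).$$

Let $F=\{2^zY(s):z\in\mathbb Z,\ s\in S\}$, and let $S_u$ be the state after call $u$. The numbers $z_u=Y(S_u)2^{-R_u}$ satisfy the hypotheses of Lemma 3.3. Thus $y_T\ge z_T\ge2^{-R_T}$, and
$$L_T\le R_T+\sum_{u\le T}\log\pi_u.$$
Finally, $\mathbb E\log\pi_u\le2\delta-(1-\delta)H(P_u)$ and $H(P_u)\le\log n$. ∎

The state of a sampler may contain information about outputs that it has not yet returned. In contrast, $y_u$ depends only on past requests and outputs. The lower bound in Section 4.3 rests on this fact.

## 4 Optimal Number Systems

### 4.1 Count Vectors and the Main Theorem

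In this section $\mathcal P=(\mathbf p^1,\dots,\mathbf p^m)$, where $\mathbf p^r$ has $n_r\ge2$ outcomes. Put
$$\bar n=\sum_r n_r,\qquad D=\sum_r\frac{n_r+1}{2},\qquad\alpha_{r,i}=\log\frac1{p^r_i}.$$
If outcome $i$ of $\mathbf p^r$ occurs $k_{r,i}$ times, the product of the output probabilities is $2^{-\alpha\cdot k}$.

For $k\in\mathbb R^{\bar n}$, let $\sigma_r(k)=\sum_i k_{r,i}$. For $t\ge1$, define the box
$$B_t=\Big\{k\in\mathbb Z^{\bar n}:\ |\sigma_r(k)|\le t,\ \ |k_{r,i}-\sigma_r(k)p^r_i|\le\sqrt t\ \text{ for all } r,i\Big\}.$$
It is symmetric about the origin and satisfies $B_t-B_t\subseteq B_{4t}$. Choosing each $\sigma_r$ and then $n_r-1$ coordinates shows that $|B_t|\le3^{\bar n}t^D$.

Two quantities describe how the products are spread:

- $\operatorname{sep}(t)$ is the minimum of $\|\alpha\cdot k\|$ over nonzero $k\in B_t$.
- $\operatorname{gap}(t)$ is the largest distance between consecutive points of $\alpha\cdot B_t+\mathbb Z$.

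Both are nonincreasing in $t$.

**Definition 4.1.** The family $\mathcal P$ is *generic* if there are $a,c>0$ such that $\operatorname{sep}(t)\ge c\,t^{-D}(\log2t)^{-a}$ for all $t\ge1$.

**Theorem 4.2.**

1. *For fixed $n_1,\dots,n_m$, Lebesgue-almost every family is generic.*
2. *For a generic family there is $b>0$ such that $\operatorname{gap}(t)\le t^{-D}(\log t)^b$ for all large $t$.*

The proof is in Appendix A. The main theorem follows.

**Theorem 4.3 (Trade-off).** *Let $\mathcal P$ be generic. There is a constant $C$ such that, for all $\varepsilon,\delta\ge0$ with $\xi=\varepsilon+\delta$ positive and sufficiently small,*
$$\xi^{-D/(D+1)}\Big(\log\frac1\xi\Big)^{-C}\ \le\ N_{\mathcal P}(\varepsilon,\delta)\ \le\ \xi^{-D/(D+1)}\Big(\log\frac1\xi\Big)^{C}.$$

The next two subsections prove bounds that hold for every finite family, generic or not. Section 4.4 combines them.

### 4.2 Theoretical Analysis: Upper Bound

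**Proposition 4.4.** *Let $1\le t\le t'$ with $t'$ an integer. The number system*
$$F=\{2^{z-\alpha\cdot k}:z\in\mathbb Z,\ k\in B_{9t'}\}$$
*has size at most $3^{\bar n}(9t')^D$ and loss at most $2\operatorname{gap}(t)/t'$.*

*Proof.* The size bound is immediate. By Lemma 3.3, it suffices to give one rounding rule with the stated loss.

Keep a number $z_u\in2^{\mathbb Z-\alpha\cdot k}$ together with its label $k\in B_{9t'}$, starting from $z_0=1$ and $k=0$. On outcome $i$ of $\mathbf p^r$, multiply by $p^r_i$ and increment $k_{r,i}$. If the new label lies in $B_{9t'}$, do not round. Otherwise, round down to the nearest number that has a label in $B_t$, and adopt that label. This loses at most $\operatorname{gap}(t)$ bits. Call each stretch between two such roundings an *excursion*.

An excursion begins in $B_{t'}$. During its first $t'$ steps, each $|\sigma_r(k)|$ stays at most $2t'$. The vector with coordinates $k_{r,i}-\sigma_r(k)p^r_i$ changes by martingale increments of expected squared Euclidean norm at most $1$. By Doob's inequality, it stays within $2\sqrt{t'}$ of its initial value for $t'$ steps with probability at least $3/4$. In that event the label remains in $B_{9t'}$.

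So, given the past, the length of an excursion truncated at $t'$ has mean at least $3t'/4$. Let $\nu$ be the number of excursions begun before time $T$. Their truncated lengths sum to at most $T+t'$, and whether an excursion is counted is known when it begins. Therefore
$$\tfrac34t'\,\mathbb E\nu\le T+t'.$$
The total loss is at most $\nu\operatorname{gap}(t)$, and the claim follows. ∎

### 4.3 Theoretical Analysis: Lower Bound

**Proposition 4.5.** *There are constants $C_1,c>0$, depending only on $\mathcal P$, with the following property. If a $\delta$-accurate $N$-state sampler has loss at most $\varepsilon\ge0$, and $t=\lceil(10C_1N)^{1/D}\rceil$, then*
$$\varepsilon+\delta\ \ge\ c\,\frac{\operatorname{sep}(80mt)}{t}.$$

*Proof.* Let $\eta=\operatorname{sep}(80mt)\le1/2$. We may assume that $\eta>0$ and $\delta\le\eta/(20mt)$, since otherwise there is nothing to prove. Take the number system and the multipliers from Proposition 3.5.

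*Random requests.* Issue the requests in rounds. For each round, draw $\tau_1,\dots,\tau_m$ independently and uniformly from $\{t+1,\dots,2t\}$. Request $\mathbf p^1$ exactly $\tau_1$ times, then $\mathbf p^2$ exactly $\tau_2$ times, and so on. Let $k$ be the vector of outcome counts in the round, and let $L$ be the rounding loss incurred during the round.

Suppose first that the outcomes in the round are exact and independent. The vector $k$ determines the $\tau_r$. By Stirling's formula, a multinomial vector with $\tau$ trials and probabilities $\mathbf p^r$ takes any given value with probability $O(\tau^{-(n_r-1)/2})$. Thus, for a suitable $C_1$,
$$\max_{k_0}\Pr[k=k_0]\le C_1t^{-D}\le\frac1{10N}.\tag{2}$$
The squared deviations $(k_{r,i}-\tau_rp^r_i)^2$ have expected sum at most $2mt$. By Markov's inequality,
$$\Pr[k\notin B_{20mt}]\le\frac1{10}.\tag{3}$$

*Few count vectors have small loss.* Condition on all requests and outputs before the round. This fixes the rounded product $y$ at its start. The rounded product $y'$ at its end satisfies
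$$\log y-\alpha\cdot k-\log y'=L-\Big(\sum_r\tau_r\Big)\log(1+\delta).$$
The subtracted term lies between $0$ and $3mt\delta<\eta/4$. So if $L<\eta/4$, there is a mantissa $\theta$ with
$$\|\log y-\alpha\cdot k-\log\theta\|<\eta/4.$$
Two distinct vectors in $B_{20mt}$ cannot satisfy this for the same $\theta$, because their difference lies in $B_{80mt}$. Hence at most $N$ vectors in $B_{20mt}$ are compatible with $L<\eta/4$. By (2) and (3), exact outcomes give $\Pr[L<\eta/4]\le1/5$.

For the actual sampler, the conditional law of each outcome is within total variation distance $\delta/2$ of the exact law. The conditional law of the whole round is therefore within $mt\delta\le1/40$ of the exact one. So $\Pr[L\ge\eta/4]\ge1/2$, and each round has expected loss at least $\eta/8$.

*Fixing the requests.* The first $T$ calls contain at least $\lfloor T/(2mt)\rfloor$ complete rounds. Since $0\le L_T/T\le1$, the reverse Fatou lemma, applied to the random request sequence, gives
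$$\sup_{P_1,P_2,\dots}\ \limsup_{T\to\infty}\frac{\mathbb EL_T}{T}\ \ge\ \frac{\eta}{16mt}.$$
By (1), the left side is at most $\varepsilon+(2+\log n)\delta$. ∎

### 4.4 Proof of the Main Theorem

Call a family $\mathcal P'$ *$\xi$-close* to $\mathcal P$ if it has the same outcomes and each of its probabilities is within relative error $\xi$ of the corresponding probability in $\mathcal P$.

**Lemma 4.6.** *Let $\mathcal P$ be generic and $c_0>0$. For all small $\xi$ and every $\mathcal P'$ that is $\xi$-close to $\mathcal P$,*
$$N_{\mathcal P'}(c_0\xi,0)\le\xi^{-D/(D+1)}(\log(1/\xi))^{C}.$$

*Proof.* Put $t=\lceil\xi^{-1/(D+1)}\rceil$, so that $t^{-D}\le\xi t\le\sqrt t$. Use primes for quantities attached to $\mathcal P'$. Then $B_t\subseteq B'_{4t}$, and $|\alpha\cdot k-\alpha'\cdot k|\le C\xi t$ for $k\in B_t$. By Theorem 4.2,
$$\operatorname{gap}'(4t)\le\operatorname{gap}(t)+C\xi t\le\xi t(\log t)^{b+1}.$$
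Apply Proposition 4.4 to $\mathcal P'$ with parameters $4t$ and $\lceil t(\log t)^{b+3}\rceil$. It gives a number system of size $t^D(\log t)^{O(1)}$ and loss at most $2\xi/(\log t)^2$.

Now apply Theorem 3.4 with $\varepsilon=c_0\xi$. Its parameter $K$ is $O(\log t)$, so the loss above is at most $c_0\xi/(18K)$ when $\xi$ is small. ∎

*Proof of Theorem 4.3.* For the lower bound we may assume $N\le1/\xi$. Proposition 4.5 and genericity give
$$\xi\ge c\,N^{-(D+1)/D}(\log2N)^{-a},$$
which rearranges to the claim.

For the upper bound when $\varepsilon\ge\delta$, use Lemma 4.6 with $\mathcal P'=\mathcal P$ and $c_0=1/2$.

Suppose instead that $\delta>\varepsilon$. No member $\mathbf p$ of a generic family is uniform, since two equal probabilities would give $\operatorname{sep}(1)=0$. Let $p_*$ be the largest probability of $\mathbf p$, and let $\mathbf e_*$ be the point mass on that outcome. Set
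$$\mathbf p'=(1-\delta p_*)\,\mathbf p+\delta p_*\,\mathbf e_*.$$
The resulting family $\mathcal P'$ is $\delta$-close to $\mathcal P$. By concavity of entropy,
$$H(\mathbf p')\le H(\mathbf p)-\delta p_*\big(H(\mathbf p)-\log(1/p_*)\big)\le H(\mathbf p)-c\xi .$$
Lemma 4.6 provides an exact sampler for $\mathcal P'$ with loss at most $c\xi$ and the required number of states. Used for $\mathcal P$, it is $\delta$-accurate and has loss at most $0\le\varepsilon$. ∎

## 5 Constructing Samplers from Number Systems

We now turn an arbitrary number system into an exact sampler. The sampler stores the mantissa of the rounded product $y_u$, which is determined by past requests and outputs. It also stores a random *level*, which holds its unused randomness.

Fix an integer $K\ge\max(1,\log n)$. For a mantissa $\theta$, take the binary expansion that does not end in repeating ones. For $0\le j\le K$, let $w_\theta(j)=2^{-j}$ if the digit of weight $2^{-j}$ is $1$, and let $w_\theta(j)=0$ otherwise. Put the remainder in one further level:
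$$w_\theta(K+1)=\theta-2^{-K}\lfloor2^K\theta\rfloor.$$
These weights sum to $\theta$. The states are the pairs $(\theta,j)$ with $w_\theta(j)>0$, and the start state is $(1,0)$.

> **Algorithm 1.** One call in state $(\theta,j)$ with request $\mathbf p$.
>
> *Preprocessing, which depends only on $\theta$ and $\mathbf p$:*
>
> 1. For each outcome $i$, write $\lfloor\theta p_i\rfloor_F=\theta_i2^{-d_i}$, where $\theta_i$ is a mantissa and $d_i\ge0$ is an integer.
> 2. For each $(i,j')$ with $w_{\theta_i}(j')>0$ and $j'+d_i\le K$, create a piece of size $a(i,j')=2^{-j'-d_i}$. Put $a(i,j')=0$ for all other pairs.
> 3. Use Lemma 2.6 to pack the pieces into a forest that has a root of size $2^{-h}$ for each $h\le K$ with $w_\theta(h)>0$.
> 4. Put $\rho(i,j')=p_i\,w_{\theta_i}(j')/\theta_i-a(i,j')/\theta$.
>
> *Sampling:*
>
> 5. If $j\le K$, walk from the root of size $2^{-j}$ to a leaf. If that leaf is the piece $(i,j')$, return $i$ and store $(\theta_i,j')$.
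> 6. If $j=K+1$ or the leaf is unassigned, draw $(i,j')$ with probability proportional to $\rho$, using Theorem 2.5. Return $i$ and store $(\theta_i,j')$.

**Theorem 5.1.** *If $F$ has size $M$, then Algorithm 1 is an exact sampler with at most $(K+2)M$ states and loss at most $9K(\lambda(F)+n2^{-K})$.*

*Proof. The algorithm is well defined.* The pieces for outcome $i$ have total size
$$\sum_{j'}a(i,j')=2^{-K}\lfloor2^K\theta_i2^{-d_i}\rfloor.\tag{4}$$
The sum of (4) over $i$ is a multiple of $2^{-K}$ and is at most $\sum_i\theta p_i=\theta$. It is therefore at most $2^{-K}\lfloor2^K\theta\rfloor$, the total size of the roots. So Step 3 is possible.

For a piece, $a(i,j')=w_{\theta_i}(j')2^{-d_i}$ and $2^{-d_i}\le\theta p_i/\theta_i$. Hence $\rho\ge0$.

*Correctness.* We maintain the following invariant. Given the outputs so far, $\theta$ is the mantissa of $y_u$, and the level has law $w_\theta/\theta$. This holds at the start.

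Under the invariant, a leaf of size $a$ is reached with probability $a/\theta$. Step 6 is therefore executed with probability
$$f=1-\frac1\theta\sum_{i,j'}a(i,j')=\sum_{i,j'}\rho(i,j').$$
In particular, it is never executed if $\rho=0$. The total probability of the pair $(i,j')$ is
$$\frac{a(i,j')}{\theta}+\rho(i,j')=p_i\,\frac{w_{\theta_i}(j')}{\theta_i}.$$
So the output has law $\mathbf p$ given the past, and the invariant is restored.

*Entropy.* Let $\ell_i=\log(\theta p_i/(\theta_i2^{-d_i}))$ be the rounding loss on outcome $i$. By (4) and the inequality $1-2^{-x}\le x$,
$$f\le\sum_ip_i(1-2^{-\ell_i})+n2^{-K}\le\sum_ip_i\ell_i+n2^{-K}.\tag{5}$$

Assign to each call the nominal cost $d_i+j'-j$. A call that ends in Step 5 reads exactly this many bits. A call that reaches Step 6 has nominal cost at least $-(K+1)$. It reads at most $K$ bits in the forest, and then at most $\log(n(K+2))+2\le2K+3$ bits on average. Its expected excess over the nominal cost is thus at most $4K+4$.

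Over $T$ calls, the terms $j'-j$ telescope to at most $K+1$. The shifts $d_i$ sum to at most
$$1-\log y_T=1+L_T+\sum_{u\le T}\log\frac1{P_u(X_u)}.$$
Summing (5) over the calls gives
$$\mathbb ER_T\le\sum_{u\le T}H(P_u)+(4K+5)\big(\mathbb EL_T+nT2^{-K}\big)+K+2 .$$
Since $4K+5\le9K$, the theorem follows. ∎

*Proof of Theorem 3.4.* Only the second inequality remains. The chosen $K$ satisfies $2^{K/2}\ge18n/\varepsilon$ and $2^{K/2}\ge K$. Hence $n2^{-K}\le\varepsilon/(18K)$. Apply Theorem 5.1 to a smallest number system with loss at most $\varepsilon/(18K)$. ∎

**Remark 5.2.** Proposition 4.4 and Theorem 5.1 use only that $X_u$ has law $P_u$ given the past. They remain valid when requests depend on earlier outputs, as in the simulation of a Markov chain, with $H(P_u)$ replaced by its expectation. The lower bounds hold already for fixed request sequences.

## 6 Results for Rational Targets

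### 6.1 Rounded Targets and Finite Tables

Rational families have measure zero, but they inherit the trade-off from nearby generic families.

**Corollary 6.1.** *Let $\mathcal P$ be generic. For all small $\varepsilon$ and every $\mathcal P'$ that is $\varepsilon$-close to $\mathcal P$,*
$$N_{\mathcal P'}(\varepsilon,0)=\varepsilon^{-D/(D+1)}$$
*up to polylogarithmic factors. In particular, this holds for roundings of $\mathcal P$ to denominator $Z$ whenever $\varepsilon\ge C/Z$.*

*Proof.* The upper bound is Lemma 4.6. An exact sampler for $\mathcal P'$ with loss $\varepsilon$ is an $\varepsilon$-accurate sampler for $\mathcal P$ with loss $O(\varepsilon)$. So Theorem 4.3 gives the lower bound. ∎

Definition 2.1 charges only for the state kept between calls. Saad et al. [2020a] instead store the entire sampler as a finite table of nodes, with back edges allowed. The exponent is the same under this stricter accounting.

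**Proposition 6.2.** *If the family $\mathcal P'$ in Lemma 4.6 has common denominator $Z$, then its sampler can be stored as a table with $\xi^{-D/(D+1)}(\log(Z/\xi))^{O(1)}$ nodes in total.*

*Proof.* Let $\gamma=\xi^2$. In the construction of Proposition 4.4, add $\gamma$ to every $\alpha'_{r,i}$. This increases the loss by $O(\gamma)$, and the resulting numbers satisfy $z_u\le2^{-\gamma}z_{u-1}P_u(X_u)$.

Truncate each element $z$ of the number system to $\lceil\log(2/\gamma)\rceil$ binary places after its leading digit, obtaining $\bar z$. Then $2^{-\gamma}z\le\bar z\le z$, so $\bar z_u\le\bar z_{u-1}P_u(X_u)$. By Lemma 3.3, the truncated system has loss at most $2\xi/(\log t)^2+O(\gamma)$, with $t$ as in Lemma 4.6.

Each distribution in Step 6 now has $O(\log(1/\xi))$ outcomes and a common denominator of $O(\log(Z/\xi))$ bits. The Fast Loaded Dice Roller [Saad et al. 2020b] samples $M$ outcomes with a $g$-bit denominator exactly, using $O(Mg)$ nodes and at most $\log M+6$ bits on average. Using it in Step 6 changes only the constant in Theorem 5.1. Each forest in Step 3 has $O(nK)$ leaves, so each state contributes polylogarithmically many nodes. ∎

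### 6.2 Dice

Suppose that $\mathcal P$ consists of one distribution whose probabilities have the form $2^{a_i}/Z$, where the $a_i$ are nonnegative integers and the integer $Z$ is not a power of two. Examples are the fair $Z$-sided die and $\mathrm{Bernoulli}(1/3)$. Let $q(\varepsilon)$ be the least denominator of a fraction in $[\log Z,\ \log Z+\varepsilon]$.

**Theorem 6.3.** *For these targets, $\Phi_{\mathcal P}(\varepsilon)=q(\varepsilon)$. Hence, with $K$ as in Theorem 3.4,*
$$q(\varepsilon)\le N_{\mathcal P}(\varepsilon,0)\le(K+2)\,q\big(\varepsilon/(18K)\big).$$

*Proof.* We have $\lfloor yp_i\rfloor_F=2^{a_i}\lfloor y/Z\rfloor_F$. So the mantissas and the rounding losses are those of the deterministic iteration $y\mapsto\lfloor y/Z\rfloor_F$. Its mantissas are eventually periodic, with a period $q$ no larger than the size of $F$. Over one period, $y$ is multiplied by $2^{-b}$ for some integer $b$. Thus $\lambda(F)=b/q-\log Z\ge0$, which gives $\Phi_{\mathcal P}(\varepsilon)\ge q(\varepsilon)$.

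Conversely, suppose $b/q\ge\log Z$, and take $F=\{2^{z/q}:z\in\mathbb Z\}$. Each step of the iteration lowers $\log y$ by at most $b/q$. So $\lambda(F)\le b/q-\log Z$. ∎

**Example 6.4.** Since $0<485/306-\log3<5\cdot10^{-6}$, a number system with $306$ mantissas loses less than $5\cdot10^{-6}$ bits per step on $\mathrm{Bernoulli}(1/3)$.

Let $\mu$ be the irrationality exponent of $\log Z$, that is, the supremum of those $\nu$ for which $|\log Z-a/q|\le q^{-\nu}$ has infinitely many solutions. It is finite by classical bounds for linear forms in two logarithms.

**Corollary 6.5.** *For these targets, as $\varepsilon\to0$,*
$$\frac1\mu-o(1)\ \le\ \frac{\log N_{\mathcal P}(\varepsilon,0)}{\log(1/\varepsilon)}\ \le\ 1-\frac1\mu+o(1).$$
*The ratio tends to $1/2$ if and only if $\mu=2$.*

*Proof.* By Theorem 6.3, it suffices to prove the statements for $q=q(\varepsilon)$. Fix $\nu>\mu$. The inequality $cq^{-\nu}\le\varepsilon$ gives the lower bound.

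For the upper bound, note that the interval $[\log Z,\log Z+\varepsilon]$ lies strictly between two consecutive Farey fractions of order $q-1$. Let their denominators be $q_1\le q_2$. Then $q\le q_1+q_2$, and the distance between the two fractions is $1/(q_1q_2)>\varepsilon$. Also $cq_1^{-\nu}\le1/(q_1q_2)$. Therefore
$$q_2\le Cq_1^{\nu-1}\le C(\varepsilon q_2)^{-(\nu-1)},$$
which gives $q\le C\varepsilon^{-(1-1/\nu)}$. If $\mu=2$, the two bounds agree.

If $\mu>2$, choose $2<\nu<\mu$. There are fractions $a/q_0$ with arbitrarily large $q_0$ that lie within $\varepsilon=q_0^{-\nu}$ of $\log Z$. If $a/q_0>\log Z$, then $q(\varepsilon)\le\varepsilon^{-1/\nu}$. Otherwise, every fraction in the interval exceeds $a/q_0$ by at most $2\varepsilon$, so
$$q(\varepsilon)\ge\frac1{2\varepsilon q_0}=\frac12\,\varepsilon^{-(1-1/\nu)}.$$
In either case the ratio cannot tend to $1/2$. ∎

The lower bound $1/\mu$ is essentially the argument of Draper and Saad [2026b]. The upper bound and the equivalence show that the dependence on Diophantine approximation is intrinsic to the sampling problem. A recent preprint of Chudnovsky [2026, Theorem 11.1] gives $\mu\le3$ for every such $Z$, which places all limit points of the ratio in $[1/3,2/3]$.

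## 7 Conclusion

For every family of targets, the memory needed for entropy-efficient exact sampling is determined, up to logarithmic factors, by the smallest floating-point system that tracks the probability of the output stream. For almost every finite family, this yields the complete trade-off $N=(\varepsilon+\delta)^{-D/(D+1)}$ up to polylogarithmic factors.

The results have three limits. The logarithmic factors are not optimized. Accuracy is measured by relative error, and the lower bound is not claimed for averaged measures such as $f$-divergences. Finally, we do not determine the limiting exponent for an individual non-dyadic rational target. Corollary 6.5 shows that, already for $\mathrm{Bernoulli}(1/3)$, the natural value $1/2$ is correct exactly when $\log3$ has irrationality exponent $2$.

## A Deferred Proofs

### A.1 Almost Every Family Is Generic

For integers $a$ and $b$, write $f_{a,b}(x)=a\log x+b\log(1-x)$. Then
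$$f'_{a,b}(x)=\frac{a-(a+b)x}{x(1-x)\ln2},\qquad f''_{a,b}(x)=-\frac1{\ln2}\Big(\frac a{x^2}+\frac b{(1-x)^2}\Big).$$
The linear map $(a,b)\mapsto(f'_{a,b}(x),f''_{a,b}(x))$ is invertible for every $x\in(0,1)$.

Fix $J=[\kappa,1-\kappa]$ with $0<\kappa<1/2$. Constants below may depend on $J$. The first lemma is Theorem 1.4 of Bernik, Kleinbock and Margulis [2001], applied to the 2-nondegenerate curve $(\log x,\log(1-x))$ on a finite cover of $J$.

**Lemma A.1.** *Let $U,V\ge1$ and $\eta>0$ satisfy $\eta UV\le1$. Consider the set of $x\in J$ for which some integer pair $(a,b)\ne(0,0)$ satisfies*
$$|a|,|b|<U,\qquad\|f_{a,b}(x)\|<\eta,\qquad|f'_{a,b}(x)|<V.$$
*This set has measure at most $C(\eta UV)^{1/9}$.*

**Lemma A.2.** *Let $A=|a|+|b|\ge1$. For every interval $I\subseteq J$ and every nonzero integer $h$,*
$$\Big|\int_Ie^{2\pi\mathrm i hf_{a,b}(x)}\,dx\Big|\le C(|h|A)^{-1/2}.$$

*Proof.* Write $f=f_{a,b}$. By invertibility and compactness, $\max(|f'|,|f''|)\ge cA$ on $J$. The function $f''$ is rational of bounded degree. So $I$ splits into a bounded number of intervals, on each of which either $|f''|\ge cA$, or $f'$ is monotone and $|f'|\ge cA$. Van der Corput's lemma [Stein 1993, Chapter VIII, Proposition 2] bounds the integral over such an interval by $C(|h|A)^{-1/2}$ in the first case and by $C(|h|A)^{-1}$ in the second. ∎

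*Proof of Theorem 4.2(1).* For each index $e=(r,i)$ with $i<n_r$, put
$$x_e=\frac{p^r_i}{p^r_i+\dots+p^r_{n_r}},\qquad a_e=k_{r,i},\qquad b_e=k_{r,i+1}+\dots+k_{r,n_r}.$$
The coordinates $x_e$ identify the space of families diffeomorphically with an open cube. They separate the variables:
$$-\alpha\cdot k=\sum_ef_{a_e,b_e}(x_e).$$
It suffices to treat the subcube on which every $x_e$ lies in $J$. If $k\in B_t$, then with $C_0=n+1$,
$$|a_e|,|b_e|\le C_0t,\qquad|a_e-(a_e+b_e)x_e|\le C_0\sqrt t\qquad\text{for all }e.\tag{6}$$

Let $t=2^g$ for a large integer $g$, and let $\eta=t^{-D}g^{-10}$. We bound the measure of the set of $x$ for which some $k\ne0$ satisfies both (6) and $\|\alpha\cdot k\|<\eta$. A nonzero $k$ has at least one nonzero pair $(a_e,b_e)$.

*Case 1: exactly one pair is nonzero.* For each $e$, apply Lemma A.1 with $U=O(t)$ and $V=O(\sqrt t)$. Since $D\ge3/2$, we have $\eta UV=O(g^{-10})$. These vectors contribute measure $O(g^{-10/9})$.

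*Case 2: at least two pairs are nonzero.* Fix such a $k$ for which (6) holds at some point of the subcube. Define
$$I_e=\{x\in J:|a_e-(a_e+b_e)x|\le2C_0\sqrt t\},\qquad I(k)=\prod_eI_e .$$
The box $I(k)$ contains every point at which (6) holds. For a nonzero pair, put $A_e=|a_e|+|b_e|\le2C_0t$. Doubling the constant in (6) ensures that
$$|I_e|\ge c\min(1,\sqrt t/A_e)\ge cA_e^{-1/2}.$$

Let $x$ be uniform on $I(k)$. Its coordinates are independent, so Lemma A.2, applied to two nonzero pairs, gives
$$|\mathbb E\,e^{2\pi\mathrm ih\,\alpha\cdot k}|\le C/|h|\qquad(h\ne0).$$
Put $Q=\lfloor1/(2\eta)\rfloor$. The Fejér kernel $\sum_{|h|<Q}(1-|h|/Q)e^{2\pi\mathrm ihz}$ is nonnegative, and it is at least $4Q/\pi^2$ when $\|z\|<\eta$. Hence
$$\Pr\big[\|\alpha\cdot k\|<\eta\big]\le\frac CQ\Big(1+\sum_{h=1}^{Q}\frac1h\Big)\le C\eta\log(1/\eta).$$

Each point $x$ belongs to $I(k)$ for only $O(t^D)$ of these vectors $k$. Indeed, each $\sigma_r(k)$ has $O(t)$ possible values. Once $\sigma_r(k)$ and $k_{r,1},\dots,k_{r,i-1}$ are chosen, the sum $a_{r,i}+b_{r,i}$ is known, and $k_{r,i}$ has $O(\sqrt t)$ possible values.

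Therefore $\sum_k|I(k)|=O(t^D)$. Case 2 contributes measure $O(t^D\eta\log(1/\eta))=O(g^{-9})$.

Both contributions are summable in $g$. By the Borel–Cantelli lemma, almost every family satisfies $\operatorname{sep}(2^g)\ge2^{-gD}g^{-10}$ for all large $g$. Since $\operatorname{sep}$ is nonincreasing, such a family is generic with $a=10$. ∎

### A.2 Separation Implies Small Gaps

*Proof of Theorem 4.2(2).* Let $u\ge1$, and put $\eta=cu^{-D}(\log2u)^{-a}\le\operatorname{sep}(u)$, with $a$ and $c$ from Definition 4.1. Let $\mathcal K\subset\mathbb R^{\bar n+1}$ be the set of real pairs $(k,z)$ such that $k$ satisfies the inequalities defining $B_u$ and $|\alpha\cdot k+z|\le\eta/2$.

This symmetric convex body contains no nonzero integer point. The change of variables
$$k\mapsto\big(\sigma_r(k),\ k_{r,i}-\sigma_r(k)p^r_i\big)_{r,\ i<n_r}$$
has determinant $\pm1$. So the volume of $\mathcal K$ is at least a constant multiple of $u^D\eta$, which is of order $(\log2u)^{-a}$.

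Minkowski's second theorem [Cassels 1959] bounds the product of the successive minima of $\mathcal K$ by $2^{\bar n+1}/\operatorname{vol}\mathcal K$. Each minimum is at least $1$, so the largest is at most $C(\log2u)^a$. Thus there are $\bar n+1$ linearly independent integer vectors in $C(\log2u)^a\mathcal K$. Rounding coordinates with respect to these vectors gives
$$\mathbb R^{\bar n+1}=\mathbb Z^{\bar n+1}+\beta\mathcal K\qquad\text{for some }1\le\beta\le C(\log2u)^a.$$

Apply this to the point $(0,y)$ for an arbitrary real $y$. We obtain $k\in B_{\beta^2u}$ and $z\in\mathbb Z$ with $|\alpha\cdot k+z-y|\le\beta\eta/2$. Hence $\operatorname{gap}(\beta^2u)\le\beta\eta$.

For large $t$, take $u=t/(\log t)^{2a+1}$. Then $\beta^2u\le t$, and $\operatorname{gap}(t)\le t^{-D}(\log t)^b$ for a suitable $b$. ∎
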